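\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[Convergence of perimeters for mean convex sets]{A short proof of the convergence of perimeters in the Almgren-Taylor-Wang scheme for mean convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of De Philippis and Laux: for strictly mean convex initial data, the time-integrated perimeters in the Almgren-Taylor-Wang scheme converge to that of the limit. We show that, after a time delay, the perimeter of the discrete flow is at most the perimeter of an arbitrary set plus a multiple of the $L^1$-distance to that set, with a constant independent of the time step. The theorem follows by integrating this inequality. The proof works in every dimension and uses no regularity theory, no displacement estimate and no uniform convergence.
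\end{abstract}

\maketitle

\section{Introduction}

The scheme of Almgren-Taylor-Wang \cite{ATW} and Luckhaus-Sturzenhecker \cite{LS} replaces mean curvature flow by a sequence of minimization problems. Starting from a bounded set of finite perimeter $E_0\subset\R^n$ and a step $h>0$, one picks for $k=1,2,\ldots$
\begin{equation}\label{MM}
E_k\in\arg\min_E\Big\{P(E)+\frac1h\int_{E\Delta E_{k-1}}\dist(x,\partial E_{k-1})\,dx\Big\},
\end{equation}
where $P(E)=\sup\{\int_E\diver\xi\colon \xi\in C^1_c(\R^n;\R^n),\ |\xi|\le1\}$ is the perimeter. Minimizers need not be unique, and we allow any choice. We put $E_h(t):=E_{\lfloor t/h\rfloor}$ and, for a fixed time horizon $T$, say that $E_h\to E$ in $L^1$ if $\int_0^T|E_h(t)\Delta E(t)|\,dt\to0$.

\medskip

Chambolle \cite{Cha} proved that the scheme converges to the viscosity solution whenever that solution is unique. To obtain a distributional solution, also called a $BV$ solution, one has to exclude a loss of area in the limit.

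\begin{thm}[{Conditional convergence \cite[Theorem 2.3]{LS}}]\label{thm LS}
Let $n\le7$ and $T<\infty$. Along some sequence $h_j\downarrow0$, the sets $E_{h_j}$ converge in $L^1$ to a limit $E$. Any such limit which satisfies
\begin{equation}\label{conv}
\lim_{j\to\infty}\int_0^TP(E_{h_j}(t))\,dt=\int_0^TP(E(t))\,dt
\end{equation}
is a $BV$ solution of mean curvature flow in the sense of \cite{LS}.
\end{thm}

Without assuming \eqref{conv}, De Gennaro-Stuvard \cite{DGS} recently showed that for $n\le7$ the limits are generalized $BV$ flows, a notion which allows area to be lost. They also deduce \eqref{conv} for initial data of entropy less than two.

\medskip

For strictly mean convex data, \eqref{conv} was proved by De Philippis-Laux \cite[Theorem 1.4]{DPL} when $n\le7$, and by Chambolle-Novaga \cite{CN} in all dimensions and for anisotropic perimeters. There are counterparts for nonlocal perimeters \cite{CeN} and for thresholding \cite{FL}. Our purpose is to give a simpler proof of this result, which we state as follows.

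\begin{thm}\label{thm main}
Let $n\ge2$ and let $E_0\subset\R^n$ be a compact set with $C^2$ boundary and mean curvature $H_{\partial E_0}>0$. Let $0<T\le\infty$. If $h_j\downarrow0$ and $E_{h_j}\to E$ in $L^1$, then \eqref{conv} holds.
\end{thm}

The proof in \cite{DPL} starts from the fact that $E_0$ is outward minimizing in a small neighborhood, and uses the $O(\sqrt h)$ displacement estimate of \cite{LS} to keep the scheme in that neighborhood. Regularity theory and the Euler-Lagrange equation then bound the speed from below. Hence the discrete arrival times $u_h$ are Lipschitz up to an error $h$, a subsequence converges uniformly to some $u$, and $u_h$ can be compared with $u+\varepsilon$. The simplest version we know is the one in \cite{CN}. There the speed is bounded by a translation argument and the comparison principle, while the confinement to a neighborhood and the uniform convergence of the arrival times remain. Both papers also identify the limit $u$, which is not needed for \eqref{conv} and is not done here.

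We dispense with both the confinement and the arrival times.
\begin{itemize}
\item We express mean convexity by an inequality in which competitors are penalized by the distance term of the scheme instead of being restricted to a neighborhood (Definition \ref{def mc}). For $E_0$ it follows from the divergence theorem, and it passes directly from $E_{k-1}$ to $E_k$. Neither the displacement estimate nor a separate comparison principle is needed.
\item By mollifying $\chi_{E_h(t)}$ we obtain, for \emph{every} set $G$, the delayed bound
\[
P(E_h(t+\tau))\le P(G)+\frac{n}{c\,\tau}\,|E_h(t)\Delta G|,
\]
where $0<c<\min H_{\partial E_0}$ (Proposition \ref{prop delay}). Its right-hand side is continuous in $E_h(t)$ with respect to $L^1$, so Theorem \ref{thm main} follows by taking $G=E(t)$. Nothing has to be known about the limit, and the error in \eqref{conv} is estimated explicitly (Remark \ref{rem rate}).
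\end{itemize}

Several ingredients are taken from earlier work. The vector field in Lemma \ref{lem initial} is a cut-off version of the classical calibration, see \cite[Section 2.1]{CN}. The translation argument in Lemma \ref{lem step} is adapted from \cite[Section 2.2]{CN}. The outward minimality of the iterates in Corollary \ref{cor iterates} is known, see \cite{Spa} and \cite[Lemma 2.7]{DPL}, and our delay $\tau$ plays the role of the shift $\varepsilon$ in \cite[Proposition 5.1]{DPL}. We prove what we need and use no result of these papers.

\medskip

As in \cite{DPL}, Theorems \ref{thm LS} and \ref{thm main} combine to give an unconditional statement.

\begin{cor}
If $n\le7$ and $E_0$ is as in Theorem \ref{thm main}, every $L^1$-limit of the scheme is a $BV$ solution of mean curvature flow.
\end{cor}

Section \ref{sec basic} introduces the penalized notion of mean convexity and shows that the scheme preserves it. Section \ref{sec delay} contains the delayed bound and the proof of Theorem \ref{thm main}.

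\section{The scheme and penalized mean convexity}\label{sec basic}

We use three standard properties of the perimeter \cite[Chapters 12 and 13]{Mag}: lower semicontinuity under $L^1$-convergence, the coarea formula $\int|Dv|=\int_\R P(\{v>\theta\})\,d\theta$, and the inequality
\begin{equation}\label{submod}
P(E\cup F)-P(E)\le P(F)-P(F\cap E)
\end{equation}
for sets of finite perimeter. We write $B_r(x)$ for open balls and $B_r:=B_r(0)$.

As usual, and as in \cite{DPL}, each $E_k$ is represented so that its topological boundary is the closure of its reduced boundary \cite[Proposition 12.19 and Remark 15.3]{Mag}. We call such sets \emph{normalized}. This means that an open set which meets the set, or its complement, does so in positive measure. The set $E_0$ of Theorem \ref{thm main} is normalized.

Let $sd_A:=\dist(\,\cdot\,,A)-\dist(\,\cdot\,,\R^n\setminus A)$ be the signed distance function of a nonempty bounded set $A$. It is $1$-Lipschitz. Up to an additive constant, the functional in \eqref{MM} is $\F_h(\,\cdot\,,E_{k-1})$, where
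\[
\F_h(E,A):=P(E)+\frac1h\int_E sd_A .
\]
We set $sd_\emptyset:=+\infty$, so that the successor of the empty set is empty. A set $F$ is \emph{admissible} if $P(F)+\int_F(1+|x|)\,dx<\infty$. Minimizers of $\F_h(\,\cdot\,,A)$ are admissible because their energy is finite, and Lipschitz functions are integrable on admissible sets.

If $E$ minimizes $\F_h(\,\cdot\,,A)$, then $\F_h(E,A)\le\F_h(E\cup F,A)$ and \eqref{submod} give
\begin{equation}\label{cut}
P(F\cap E)\le P(F)+\frac1h\int_{F\setminus E}sd_A\qquad\text{for all admissible }F.
\end{equation}
Our notion of mean convexity is modeled on this inequality.

\begin{defn}\label{def mc}
Let $c,h>0$. A bounded normalized set of finite perimeter $A$ is \emph{$(c,h)$-mean convex} if
\begin{equation}\label{mc}
P(F\cap A)\le P(F)+\frac1h\int_{F\setminus A}(sd_A-ch)\qquad\text{for all admissible }F.
\end{equation}
\end{defn}

\begin{lem}\label{lem initial}
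Let $E_0$ be as in Theorem \ref{thm main} and let $0<c<\min H_{\partial E_0}$. There is $h_0>0$ such that $E_0$ is $(c,h)$-mean convex for all $0<h\le h_0$.
\end{lem}

\begin{proof}
The function $s:=sd_{E_0}$ is $C^2$ in a neighborhood of $\partial E_0$. On $\partial E_0$, its gradient is the exterior unit normal and its Laplacian is $H_{\partial E_0}$, the sum of the principal curvatures \cite[Section 14.6]{GT}. Multiplying $Ds$ by a cutoff, we obtain $\xi\in C^1_c(\R^n;\R^n)$ with $|\xi|\le1$ and $\xi=Ds$ near $\partial E_0$. Choose $\delta>0$ such that $\diver\xi\ge c$ on $\{0\le s\le\delta\}$, and let $h_0:=\delta/(c+\|\diver\xi\|_\infty)$. Considering the cases $s\le\delta$ and $s>\delta$ separately, we find for $h\le h_0$ that
\[
\diver\xi\ge c-\frac sh\qquad\text{in }\R^n\setminus E_0.
\]
Now $P(E_0)=\int_{E_0}\diver\xi$ by the divergence theorem, while $P(E_0\cup F)\ge\int_{E_0\cup F}\diver\xi$ by the definition of the perimeter. Hence, by \eqref{submod},
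\[
P(F)-P(F\cap E_0)\ge\int_{F\setminus E_0}\diver\xi\ge\int_{F\setminus E_0}\Big(c-\frac sh\Big).\qedhere
\]
\end{proof}

The next lemma says that one step of the scheme moves such a set inward by at least $ch$ and reproduces the hypothesis.

\begin{lem}\label{lem step}
Let $A$ be $(c,h)$-mean convex and let $E$ be a normalized minimizer of $\F_h(\,\cdot\,,A)$. Then $E+B_{ch}\subset A$, and $E$ is $(c,h)$-mean convex.
\end{lem}

\begin{proof}
We may assume that $E$, and hence $A$, is nonempty. Let $|y|<ch$. The set $F:=E+y$ minimizes the functional in which $sd_A$ is replaced by $sd_A(\,\cdot-y)$. Comparing it with $F\cap A$ and then using \eqref{mc}, we get
\[
\frac1h\int_{F\setminus A}sd_A(x-y)\,dx\le P(F\cap A)-P(F)\le\frac1h\int_{F\setminus A}\big(sd_A(x)-ch\big)\,dx .
\]
Since $sd_A(x-y)>sd_A(x)-ch$ for all $x$, this forces $|F\setminus A|=0$. By Fubini's theorem,
\[
\int_E|B_{ch}(z)\setminus A|\,dz=\int_{B_{ch}}|(E+y)\setminus A|\,dy=0 .
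\]
The integrand on the left is continuous and $E$ is normalized, so $|B_{ch}(z)\setminus A|=0$ for every $z\in E$. As $A$ is normalized too, $B_{ch}(z)\subset A$. This is the first claim, and it shows that $E$ is bounded.

For $z\in E$ and $x\notin E$ we now have $sd_A(x)\le sd_A(z)+|x-z|\le|x-z|-ch$. Taking the infimum over $z$ gives $sd_A\le sd_E-ch$ outside $E$. Inserting this into \eqref{cut} yields \eqref{mc} for $E$.
\end{proof}

\begin{cor}\label{cor iterates}
Let $E_0$, $c$ and $h_0$ be as in Lemma \ref{lem initial} and let $0<h\le h_0$. Then for all $k\ge0$ and $m\ge1$
\begin{gather}
E_{k+m}+B_{cmh}\subset E_k,\label{gap}\\
P(E_k)\le P(F)\quad\text{whenever }E_k\subset F\subset E_0.\label{outward}
\end{gather}
\end{cor}

\begin{proof}
Lemmas \ref{lem initial} and \ref{lem step} give $E_{i}+B_{ch}\subset E_{i-1}$ for all $i\ge1$ by induction, and \eqref{gap} follows. For \eqref{outward} we may assume $P(F)<\infty$. Since $sd_{E_{i-1}}\le0$ on $E_{i-1}$, inequality \eqref{cut} for the minimizer $E_i$, applied to the set $F\cap E_{i-1}$, gives $P(F\cap E_i)\le P(F\cap E_{i-1})$. Therefore $P(E_k)=P(F\cap E_k)\le P(F\cap E_0)=P(F)$.
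\end{proof}

\section{A delayed bound for the perimeter and proof of Theorem \ref{thm main}}\label{sec delay}

The gap in \eqref{gap} leaves room to mollify $\chi_{E_k}$ on a scale which depends only on the elapsed time $mh$. The level sets of the mollified function are then competitors in \eqref{outward}.

\begin{prop}\label{prop delay}
Let $E_0$, $c$ and $h_0$ be as in Lemma \ref{lem initial}, let $0<h\le h_0$ and let $\tau=mh$ for an integer $m\ge1$. Then for all $t\ge\tau$ and all measurable $G\subset\R^n$
\begin{equation}\label{delay}
P(E_h(t+\tau))\le P(G)+\frac{n}{c\,\tau}\,|E_h(t)\Delta G|.
\end{equation}
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite. With $k:=\lfloor t/h\rfloor\ge m$ we have $E_h(t)=E_k$ and $E_h(t+\tau)=E_{k+m}$. Set
\[
r:=c\,\tau,\qquad \rho:=\frac{\chi_{B_r}}{|B_r|},\qquad v:=\rho*\chi_{E_k}.
\]
By \eqref{gap}, $E_{k+m}+B_r\subset E_k$ and $E_k+B_r\subset E_{k-m}\subset E_0$. Thus $v=1$ on $E_{k+m}$ and $v=0$ outside $E_0$, so that $E_{k+m}\subset\{v>\theta\}\subset E_0$ for $0<\theta<1$. By \eqref{outward} and the coarea formula,
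\[
P(E_{k+m})\le\int_0^1P(\{v>\theta\})\,d\theta=\int_{\R^n}|Dv|.
\]
As in the usual proofs of interpolation inequalities, we split
\[
Dv=\rho*D\chi_G+D\rho*(\chi_{E_k}-\chi_G).
\]
Since $\int\rho=1$ and the measure $D\rho$ has total variation $P(B_r)/|B_r|=n/r$, the two terms have $L^1$-norm at most $P(G)$ and $\frac nr|E_k\Delta G|$, respectively.
\end{proof}

It remains to integrate in time.

\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $c$ and $h_0$ as in Lemma \ref{lem initial} and let $h\le h_0$. Let $G\subset(0,T)\times\R^n$ be a measurable set with time slices $G(t)$ such that
\[
\varepsilon:=\int_0^T|E_h(t)\Delta G(t)|\,dt<\infty,
\]
and let $\tau$ be the integer multiple of $h$ with $\sqrt\varepsilon<\tau\le\sqrt\varepsilon+h$. For $t<2\tau$ we use $P(E_h(t))\le P(E_0)$, which is \eqref{outward} with $F=E_0$. For $2\tau\le t<T$ we use \eqref{delay} at time $t-\tau$ with the set $G(t-\tau)$. This gives
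\begin{equation}\label{integrated}
\begin{split}
\int_0^TP(E_h(t))\,dt&\le\int_0^TP(G(t))\,dt+2\tau P(E_0)+\frac{n\,\varepsilon}{c\,\tau}\\
&\le\int_0^TP(G(t))\,dt+C\big(h+\sqrt\varepsilon\big),
\end{split}
\end{equation}
where $C:=2P(E_0)+n/c$. Taking $h=h_j$ and $G=E$, we obtain
\[
\limsup_{j\to\infty}\int_0^TP(E_{h_j}(t))\,dt\le\int_0^TP(E(t))\,dt .
\]
Conversely, every subsequence has a further subsequence along which $|E_{h_j}(t)\Delta E(t)|\to0$ for a.e.\ $t$. Lower semicontinuity and Fatou's lemma therefore give
\[
\int_0^TP(E(t))\,dt\le\liminf_{j\to\infty}\int_0^TP(E_{h_j}(t))\,dt,
\]
and \eqref{conv} follows.
\end{proof}

\begin{rem}\label{rem rate}
The proof is quantitative. If $E$ is a limit as in Theorem \ref{thm main}, then for every $h\le h_0$
\[
\Big|\int_0^TP(E_h(t))\,dt-\int_0^TP(E(t))\,dt\Big|\le Ch+C\Big(\int_0^T|E_h(t)\Delta E(t)|\,dt\Big)^{1/2}.
\]
One inequality is \eqref{integrated} with $G=E$. For the other, apply \eqref{integrated} to $E_{h_j}$ with $G=E_h$ and let $j\to\infty$. The integrals are finite also for $T=\infty$, since by \eqref{gap} the set $E_k$ is empty once $ckh$ exceeds the diameter of $E_0$.
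\end{rem}

\end{document}
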